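\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Fro}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}

\title{Sharp Comparison between Gromov-Wasserstein and Procrustes-Wasserstein Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Euclidean measures can be compared up to isometry in two ways: by matching their pairwise distances (Gromov-Wasserstein), or by moving one of them rigidly before transporting it (Procrustes-Wasserstein). M\'emoli showed in 2008 that, in Sturm's formulation, the first distance controls the second with H\"older exponent $1/4$ and an unspecified constant depending on the dimension. In this paper, we determine the optimal form of this comparison for every order $1\le p<\infty$. The right exponent is $1/2$. In dimension $n$, the right constant has order $n^{1/4}$ for Sturm's distance and order $n^{1/(2\min(p,2))}$ for the Gromov-Wasserstein distance. Our bounds need no non-degeneracy assumption, and they only involve the effective dimension of one of the two measures. In the quadratic case, we also compute the modulus of continuity at each individual measure from its covariance spectrum, up to a factor $3$.
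\end{abstract}

\section{Introduction}

In shape analysis \cite{cohen,memoli08} and in the alignment of word embeddings \cite{grave}, data are modelled by probability measures whose position and orientation carry no information. The Wasserstein distance $W_p$ is then replaced by a distance which does not see isometries.

Let $\mu$ and $\nu$ be probability measures on Euclidean spaces. Adding zero coordinates if necessary, we regard them as measures on the same space $\R^N$. For $1\le p<\infty$, their \emph{Procrustes-Wasserstein distance} is
\begin{equation}\tag{PW}
PW_p(\mu,\nu)=\inf_{T}W_p(\mu,T\#\nu),
\end{equation}
where $T$ runs over the isometries of $\R^N$. The \emph{Gromov-Wasserstein distance} \cite{memoli11} does not use the ambient space. For $q\in\{1,2\}$, it is
\begin{equation}\tag{GW}
GW_{p,q}(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\left(\iint\big||x-x'|^q-|y-y'|^q\big|^p\,d\pi(x,y)\,d\pi(x',y')\right)^{1/p},
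\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$. The case $q=1$ is the original definition, up to a factor $1/2$, and the case $q=2$ is common in applications. A third quantity is \emph{Sturm's distance} \cite{sturm},
\begin{equation}\tag{S}
S_p(\mu,\nu)=\inf_{\mathsf d}\ \inf_{\pi\in\Pi(\mu,\nu)}\left(\int \mathsf d(x,y)^p\,d\pi(x,y)\right)^{1/p},
\end{equation}
where $\mathsf d$ runs over the pseudo-metrics on the disjoint union of the two supports which restrict to the Euclidean distance on each of them. By the triangle inequality,
\begin{equation}\label{eq:easy}
GW_{p,1}\le 2S_p\le 2PW_p .
\end{equation}

Reversing \eqref{eq:easy} is a stability problem: if a coupling almost preserves distances on average, how well can the two measures be superposed by a rigid motion? For compact subsets of $\R^n$ with diameter at most $M$, Alestalo, Trotsenko and V\"ais\"al\"a \cite{atv} proved that a map which changes every distance by at most $\varepsilon$ is within $c_n\sqrt{M\varepsilon}$ of an isometry. The role of the dimension in uniform estimates of this type is studied in \cite{matouskova,kalton,vestfrid}. M\'emoli \cite{memoli08} used the theorem of \cite{atv} to compare the Gromov-Hausdorff distance with the Hausdorff distance modulo isometries, with exponent $1/2$. For measures, where a small amount of mass may be distorted a lot, he obtained the weaker estimate
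\begin{equation}\label{eq:memoli}
PW_p\le c'_n\,M^{3/4}\,S_p^{1/4}.
\end{equation}
More is known when $p=2$. Zhang, Goldfeld, Mroueh and Sriperumbudur \cite{zhang} bound $PW_2$ linearly by $GW_{2,2}$, with a constant which blows up when the covariance matrices degenerate. For labelled point clouds, Arias-Castro, Javanmard and Pelletier \cite{ajp} bound the alignment error by Schatten norms of the difference of the Gram matrices. To our knowledge, neither the optimal exponent in \eqref{eq:memoli} nor the optimal growth of the constant had been determined.

We determine both. Let $r=\min(p,2)$. We prove that if one of the two measures lives on $\R^n$, then
\begin{equation}\label{eq:summary}
PW_p^2\le 24\,n^{1/r}\,GW_{p,2},\qquad
PW_p^2\le 48\,n^{1/r}M\,GW_{p,1},\qquad
PW_p^2\le 120\,n^{1/2}M\,S_p ,
\end{equation}
where $M$ bounds the diameters of the supports. For all $n\ge2$ and all $p$, the three inequalities are optimal up to absolute constants, and this is true at every scale.

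In Section \ref{sec:2}, we bound a weighted quadratic alignment error by the nuclear norm of a small matrix. In Section \ref{sec:3}, we choose the weight so as to pass from $L^2$ to $L^p$, and we prove a form of the first inequality in \eqref{eq:summary} for measures which are only close to a subspace of low dimension. Section \ref{sec:4} deals with $GW_{p,1}$ and $S_p$. In Section \ref{sec:5}, we prove optimality, and we treat the case $p=q=2$ measure by measure. We have not optimized the absolute constants, and we do not discuss $p=\infty$.

\section*{Notations}
The following conventions are used throughout.
\begin{itemize}
\item $|x|$ and $\langle x,x'\rangle$ are the Euclidean norm and inner product, and $(e_i)$ is the canonical basis.
\item $\mathbb O_N$ is the orthogonal group, and $P_L$ is the orthogonal projection onto a linear subspace $L$.
\item $\|A\|_{\Fro}$ is the Frobenius norm of a matrix $A$, and $\|A\|_*$ is the sum of its singular values.
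\item Once a coupling $\pi$ is fixed, random variables are functions on $(\R^N\times\R^N,\pi)$. A prime denotes an independent copy: if $U=U(x,y)$, then $U'=U(x',y')$ under $\pi\otimes\pi$.
\item $\|U\|_p=(\E|U|^p)^{1/p}$, and $\E'$ is the expectation in the primed variables only.
\item $r=\min(p,2)$, and $s^*$ is the conjugate exponent of $s\in[1,\infty]$.
\item For an integer $k\ge1$ and $\xi\sim\mu$, the \emph{$k$-width} of $\mu$ is
\[
\omega_{k,p}(\mu)=\inf_{\dim L\le k}\big\|\dist(\xi-\E\xi,L)\big\|_p .
\]
It vanishes if $\mu$ is carried by an affine subspace of dimension $k$.
\end{itemize}

\section{Reduction to a weighted quadratic problem}\label{sec:2}

In this section, $\mu$ and $\nu$ have finite moments of order $2p$, and $\pi\in\Pi(\mu,\nu)$ is fixed. All our distances are invariant under translations, so we take $\mu$ and $\nu$ centered. For $(X,Y)\sim\pi$, we set
\begin{equation}\label{eq:def}
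\Delta=|X-X'|^2-|Y-Y'|^2,\qquad a=|X|^2-|Y|^2,\qquad \kappa=\langle X,X'\rangle-\langle Y,Y'\rangle .
\end{equation}
Thus $GW_{p,2}=\inf_\pi\|\Delta\|_p$, while $PW_p\le\|X-OY\|_p$ for every $O\in\mathbb O_N$. The next result holds for any weight, and each of our later estimates comes from a different choice of this weight.

\begin{prop}\label{prop:weighted}
Let $w\ge0$ satisfy $\E[w(|X|^2+|Y|^2)]<\infty$. Let $L$ be a linear subspace of $\R^N$ and $Z=\dist(X,L)$. Let $f=(f_1,\dots,f_d)^T$ be an orthonormal family of $L^2(w\pi)$ whose span contains the coordinates of $P_LX$, and let $\Gamma=\E[ww'\kappa\,ff'^T]\in\R^{d\times d}$. Then
\begin{equation}\label{eq:weighted}
\min_{O\in\mathbb O_N}\E\big[w|X-OY|^2\big]\le 3\|\Gamma\|_*+2\,\E[w|a|]+4\,\E[wZ^2].
\end{equation}
Moreover,
\begin{equation}\label{eq:bessel}
\|\Gamma\|_*\le\sqrt d\,\|\Gamma\|_{\Fro}\le\sqrt d\,\big(\E[ww'\kappa^2]\big)^{1/2}.
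\end{equation}
\end{prop}

The proof relies on a classical inequality and on its consequence for the Procrustes problem. The proof of Lemma \ref{lem:procrustes} is recalled in the Appendix (Section \ref{sec:app}).

\begin{lemma}[\textbf{Powers and St{\o}rmer, 1970, \cite{powers}}]\label{lem:ps}
If $P$ and $Q$ are positive semi-definite matrices of the same size, then $\|P^{1/2}-Q^{1/2}\|_{\Fro}^2\le\|P-Q\|_*$.
\end{lemma}

\begin{lemma}\label{lem:procrustes}
If $A,B\in\R^{N\times d}$, then $\min_{O\in\mathbb O_N}\|A-OB\|_{\Fro}^2\le\|A^TA-B^TB\|_*$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Let $A=\E[wXf^T]$ and $B=\E[wYf^T]$, so that $\Gamma=A^TA-B^TB$. Write $X=Af+X^\circ$ and $Y=Bf+Y^\circ$. The coordinates of $X^\circ$ and $Y^\circ$ are orthogonal to the $f_i$ in $L^2(w\pi)$. Hence, for $O\in\mathbb O_N$,
\begin{equation}\label{eq:pyth}
\E[w|X-OY|^2]=\|A-OB\|_{\Fro}^2+\E[w|X^\circ-OY^\circ|^2].
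\end{equation}
Each coordinate of $Af$ is the best approximation of the corresponding coordinate of $X$ in the span of the $f_i$. This span contains the coordinates of $P_LX$, so
\[
\E[w|X^\circ|^2]\le\E[wZ^2].
\]
To control $Y^\circ$, we subtract the two identities $\E[w|X|^2]=\|A\|_\Fro^2+\E[w|X^\circ|^2]$ and $\E[w|Y|^2]=\|B\|_\Fro^2+\E[w|Y^\circ|^2]$. This gives
\[
\E[w|Y^\circ|^2]=\E[w|X^\circ|^2]+\tr\Gamma-\E[wa].
\]
The last term of \eqref{eq:pyth} is at most $2\E[w|X^\circ|^2]+2\E[w|Y^\circ|^2]$, hence at most $4\E[wZ^2]+2\|\Gamma\|_*+2\E[w|a|]$. By Lemma \ref{lem:procrustes}, the first term is at most $\|\Gamma\|_*$ for a suitable $O$. This proves \eqref{eq:weighted}.

The first inequality in \eqref{eq:bessel} is the Cauchy-Schwarz inequality for the singular values. The second one is Bessel's inequality for the orthonormal family $(f_if_j')_{i,j}$ of $L^2(w\pi\otimes w\pi)$.
\end{proof}

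No assumption was made on the dimension of $Y$: the scalar term $a$ accounts for the part of $Y$ which the family $f$ does not see. Both $a$ and $\kappa$ can be recovered from $\Delta$ by double centering. This device comes from classical scaling. The resulting separation of the Gromov-Wasserstein cost into a term in norms and a term in inner products was used by Vayer \cite{vayer} and by Salmona, Delon and Desolneux \cite{salmona}.

\begin{lemma}\label{lem:center}
We have $\Delta=a+a'-2\kappa$ and
\begin{equation}\label{eq:center}
a=\E'\Delta-\tfrac12\E\Delta,\qquad -2\kappa=\Delta-\E'\Delta-(\E'\Delta)'+\E\Delta .
\end{equation}
Consequently, $\|a\|_p\le\frac32\|\Delta\|_p$ and $\|\kappa\|_p\le2\|\Delta\|_p$. If $\Delta$ is square integrable, then $\|\kappa\|_2\le\frac12\|\Delta\|_2$.
\end{lemma}

\begin{proof}
The first identity follows by expanding the squares. Since $X$ and $Y$ are centered, $\E'\kappa=0$. Thus $\E'\Delta=a+\E a$ and $\E\Delta=2\E a$, which gives \eqref{eq:center}. The $L^p$ bounds follow from Jensen's inequality. The last bound holds because $\kappa$ is orthogonal to $a+a'$.
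\end{proof}

\section{Comparison for squared distances}\label{sec:3}

We now state our main estimate. It does not depend on the ambient dimension $N$, and it assumes nothing on $\nu$ beyond integrability.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, and let $\mu$ and $\nu$ have finite moments of order $2p$. For every integer $k\ge1$,
\begin{equation}\label{eq:main}
PW_p^2(\mu,\nu)\le 24\,k^{1/r}\,GW_{p,2}(\mu,\nu)+16\,\omega_{k,p}^2(\mu).
\end{equation}
\end{theorem}

We use two intermediate lemmas, one for each side of $p=2$. They are proved in the Appendix. The first one shows that if each weight has its own good orthogonal matrix, then a single matrix is good in $L^p$. It is a minimax argument in the spirit of Maurey's change of density \cite{maurey}, followed by a rounding step.

\begin{lemma}\label{lem:minimax}
Let $2\le p<\infty$, $s=p/2$, and let $X,Y$ be random vectors of $\R^N$ in $L^p$. Suppose that
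\[
\min_{O\in\mathbb O_N}\E[w|X-OY|^2]\le\beta\quad\text{for all }w\ge0\text{ with }\|w\|_{s^*}\le1 .
\]
Then there is $O\in\mathbb O_N$ such that $\|X-OY\|_p^2\le2\beta$.
\end{lemma}

When $p<2$, one weight is enough, but it has to be adapted to $X$. We obtain it from the change of density of Lewis \cite{lewis}, to which we add a prescribed function $g$.

\begin{lemma}\label{lem:lewis}
Let $1\le p<2$, let $F$ be a subspace of $L^p(\pi)$ of dimension $d\ge1$, and let $g\in L^p(\pi)$ be positive. There is a basis $f=(f_1,\dots,f_d)^T$ of $F$ such that, with $\rho=(|f|^2+g^2)^{1/2}$ and $w=\rho^{p-2}$,
\begin{equation}\label{eq:lewis}
\E[w\,ff^T]=I_d\qquad\text{and}\qquad\E\rho^p\le d+\E g^p .
\end{equation}
Moreover, for every $R\in\mathbb O_d$,
\begin{equation}\label{eq:dual}
\big\|ww'\langle f,Rf'\rangle\big\|_{p^*}\le d^{1-1/p}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
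Fix $\pi\in\Pi(\mu,\nu)$ and put $G=\|\Delta\|_p$. Fix $\tau>\omega_{k,p}(\mu)$ and a subspace $L$ of dimension at most $k$ such that $Z=\dist(X,L)$ satisfies $\|Z\|_p\le\tau$. It suffices to find $O\in\mathbb O_N$ with
\begin{equation}\label{eq:goal}
\|X-OY\|_p^2\le24\,k^{1/r}G+16\,\tau^2 .
\end{equation}

\emph{Case $p\ge2$.} Let $s=p/2$, and let $w\ge0$ satisfy $\|w\|_{s^*}\le1$. H\"older's inequality and Lemma \ref{lem:center} give
\[
\E[ww'\kappa^2]\le\|\kappa\|_p^2\le4G^2,\qquad \E[w|a|]\le\|a\|_s\le\tfrac32G,\qquad \E[wZ^2]\le\tau^2 .
\]
We apply Proposition \ref{prop:weighted} to an orthonormal basis of the span of the coordinates of $P_LX$ in $L^2(w\pi)$. This basis has $d\le k$ elements, so
\[
\min_{O}\E[w|X-OY|^2]\le6\sqrt k\,G+3G+4\tau^2\le9\sqrt k\,G+4\tau^2 .
\]
Lemma \ref{lem:minimax} then yields \eqref{eq:goal}.

\emph{Case $p<2$.} For any random vector $V$ and any positive $\rho\in L^p$, H\"older's inequality with exponents $2/p$ and $2/(2-p)$ gives
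\begin{equation}\label{eq:holder}
\|V\|_p^2\le\|\rho\|_p^{2-p}\;\E\big[\rho^{p-2}|V|^2\big].
\end{equation}
Let $F$ be the span of the coordinates of $P_LX$, of dimension $d\le k$, and let
\[
g=\tfrac12\,k^{1/p}\,(1+Z/\tau),\qquad\text{so that}\quad\E g^p\le k .
\]
Take $f$, $\rho$ and $w$ from Lemma \ref{lem:lewis}. If $d=0$, take $\rho=g$, $w=g^{p-2}$ and $\Gamma=0$. By \eqref{eq:lewis},
\[
\|\rho\|_p^{2-p}\le H:=(2k)^{2/p-1}.
\]
Since $\rho\ge g$ and $p\ge1$,
\[
Hw\le Hg^{p-2}=2^{2/p+1-p}(1+Z/\tau)^{p-2}\le4\,(1+Z/\tau)^{p-2}.
\]
In particular $w$ is bounded, so Proposition \ref{prop:weighted} applies, and
\begin{equation}\label{eq:two}
H\,\E[w|a|]\le4\|a\|_1\le6G,\qquad H\,\E[wZ^2]\le4\tau^{2-p}\,\E Z^p\le4\tau^2 .
\end{equation}
It remains to estimate $\Gamma$. As $\Gamma$ is symmetric, there is a symmetric $R\in\mathbb O_d$ such that $\|\Gamma\|_*=\tr(\Gamma R)$. By \eqref{eq:dual} and Lemma \ref{lem:center},
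\[
\|\Gamma\|_*=\E\big[\kappa\,ww'\langle f,Rf'\rangle\big]\le\|\kappa\|_p\,d^{1-1/p}\le2\,k^{1-1/p}G .
\]
Hence $H\|\Gamma\|_*\le4k^{1/p}G$. Combining this with \eqref{eq:weighted}, \eqref{eq:holder} and \eqref{eq:two}, we find $O\in\mathbb O_N$ such that
\[
\|X-OY\|_p^2\le12\,k^{1/p}G+12\,G+16\,\tau^2,
\]
which implies \eqref{eq:goal}.
\end{proof}

\paragraph{Measures of different dimensions}
If $\mu$ lives on $\R^n$, then $\omega_{n,p}(\mu)=0$, and \eqref{eq:main} with $k=n$ is the first inequality of \eqref{eq:summary}. The distances are symmetric, so only the smaller of the two dimensions matters.

\paragraph{Link with approximate solvers}
Inequality \eqref{eq:goal} holds for every coupling, optimal or not. Any plan with a small Gromov-Wasserstein cost is therefore concentrated, in the $L^p$ sense, near the graph of an isometry.

\section{Comparison for bounded measures}\label{sec:4}

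We turn to the two distances built on the Euclidean metric itself. For $p<2$, Sturm's distance gives a better dependence on the dimension than what follows from \eqref{eq:easy}.

\begin{theorem}\label{thm:bounded}
Let $1\le p<\infty$, and suppose that the supports of $\mu$ and $\nu$ have diameter at most $M$. For every integer $k\ge1$,
\begin{align}
PW_p^2(\mu,\nu)&\le48\,k^{1/r}M\,GW_{p,1}(\mu,\nu)+16\,\omega_{k,p}^2(\mu),\label{eq:gw1}\\
PW_p^2(\mu,\nu)&\le120\,k^{1/2}M\,S_p(\mu,\nu)+16\,\omega_{k,p}^2(\mu).\label{eq:sturm}
\end{align}
\end{theorem}

\begin{proof}
We have $|u^2-v^2|\le2M|u-v|$ for $u,v\in[0,M]$. Thus $GW_{p,2}\le2M\,GW_{p,1}$, and \eqref{eq:gw1} follows from Theorem \ref{thm:main}. If $p\ge2$, then \eqref{eq:sturm} follows from \eqref{eq:gw1} and \eqref{eq:easy}.

Suppose $p<2$. Fix a coupling $\pi$ and an admissible pseudo-metric $\mathsf d$, and take $\tau$, $L$ and $Z$ as in the proof of Theorem \ref{thm:main}. Set $\delta=\mathsf d(X,Y)$ and $\eta=\delta+\E\delta$. The triangle inequality for $\mathsf d$ gives $|\Delta|\le2M(\delta+\delta')$. By \eqref{eq:center},
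\[
|\kappa|\le2M(\eta+\eta'),\qquad|a|\le4M\eta .
\]
Fix $\varepsilon>2\|\delta\|_p$, so that $\|\eta\|_p\le\varepsilon$, and define
\[
\rho=1+\eta/\varepsilon+Z/\tau,\qquad w=\rho^{p-2}.
\]
Then $\|\rho\|_p^{2-p}\le3$ and $w\le1$. Using $w\le(\eta/\varepsilon)^{p-2}$ and $w\le(Z/\tau)^{p-2}$, we get $\E[w\eta^2]\le\varepsilon^2$ and $\E[wZ^2]\le\tau^2$. It follows that
\[
\big(\E[ww'\kappa^2]\big)^{1/2}\le4M\big(\E[w\eta^2]\,\E w\big)^{1/2}\le4M\varepsilon,\qquad\E[w|a|]\le4M\varepsilon .
\]
We apply Proposition \ref{prop:weighted} to an orthonormal basis of the span of the coordinates of $P_LX$ in $L^2(w\pi)$, and then \eqref{eq:holder}. This provides $O\in\mathbb O_N$ such that
\[
\|X-OY\|_p^2\le3\big(12\sqrt k\,M\varepsilon+8M\varepsilon+4\tau^2\big)\le60\sqrt k\,M\varepsilon+12\,\tau^2 .
\]
We conclude by letting $\varepsilon\downarrow2\|\delta\|_p$ and $\tau\downarrow\omega_{k,p}(\mu)$, and by taking the infimum over $\pi$ and $\mathsf d$.
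\end{proof}

\paragraph{Link with M\'emoli's inequality}
For measures on $\R^n$, \eqref{eq:sturm} with $k=n$ gives $PW_p\le11\,n^{1/4}M^{1/2}S_p^{1/2}$. Since $S_p\le2M$, this implies \eqref{eq:memoli}, and it doubles the exponent. By \eqref{eq:gw1}, the exponent $1/2$ survives when $S_p$ is replaced by the smaller quantity $\frac12GW_{p,1}$.

\section{Optimality of the bounds and the quadratic case}\label{sec:5}

\subsection{Modulus of continuity in dimension $n$}

Let $D$ be one of the distances $GW_{p,1}$, $GW_{p,2}$ and $S_p$. For $t>0$, we denote by $\Omega_{n}(D,t)$ the supremum of $PW_p(\mu,\nu)$ over all measures on the closed unit ball of $\R^n$ such that $D(\mu,\nu)\le t$.

\begin{theorem}\label{thm:sharp}
Let $1\le p<\infty$, $n\ge2$ and $t>0$. Put $\gamma=1/r$ if $D$ is $GW_{p,1}$ or $GW_{p,2}$, and $\gamma=1/2$ if $D=S_p$. Then
\begin{equation}
\tfrac16\,\min\big(1,\sqrt{n^{\gamma}t}\,\big)\ \le\ \Omega_n(D,t)\ \le\ 16\,\min\big(1,\sqrt{n^{\gamma}t}\,\big).
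\end{equation}
\end{theorem}

The lower bound comes from two families of finitely supported measures. To bound $PW_p$ from below over all couplings and all isometries, we use the following obstruction.

\begin{lemma}\label{lem:width}
If $\mu$ is invariant under $x\mapsto-x$ and $\nu$ is carried by a subspace of dimension $h$, then $PW_p(\mu,\nu)\ge\omega_{h,p}(\mu)$.
\end{lemma}

\begin{proof}
For an isometry $T$, the measure $T\#\nu$ is carried by an affine subspace $b+L$ with $\dim L=h$. Let $Q=I-P_L$ and $X\sim\mu$. Then $W_p(\mu,T\#\nu)\ge\|Q(X-b)\|_p$. By symmetry, the right-hand side equals $\|Q(X+b)\|_p$, so it is at least $\|QX\|_p$ by the triangle inequality.
\end{proof}

In the first family, two subspaces of dimension $h$ are joined like a hinge, which we open slightly.

\begin{lemma}\label{lem:hinge}
Let $h\ge1$ be a power of $2$ with $2h\le n$, and let $0<s\le1$. There are measures $\mu,\nu$ on the unit ball of $\R^n$ such that, for all $p$,
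\[
\max\big(GW_{p,1},GW_{p,2},S_p\big)(\mu,\nu)\le\frac{s}{\sqrt h}\qquad\text{and}\qquad PW_p(\mu,\nu)\ge\frac{\sqrt s}{4}.
\]
\end{lemma}

The second family folds a cross-polytope onto half of its vertices. It is a Euclidean variant of the pair of simplices by which M\'emoli \cite{memoli11} separates his distance from Sturm's.

\begin{lemma}\label{lem:fold}
Let $1\le p\le2$, let $h\ge1$ be an integer with $2h\le n$, and let $0<\varepsilon\le1$. There are measures $\mu,\nu$ on the unit ball of $\R^n$ such that
\[
\max\big(GW_{p,1},GW_{p,2}\big)(\mu,\nu)\le2\Big(\frac{\varepsilon^2}{2h}\Big)^{1/p}\qquad\text{and}\qquad PW_p(\mu,\nu)\ge\frac{\varepsilon^{1/p}}{2}.
\]
\end{lemma}

Both constructions are given in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound follows from Theorems \ref{thm:main} and \ref{thm:bounded} with $k=n$ and $M=2$, together with the trivial bound $PW_p\le2$.

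Suppose that $\gamma=1/2$. Let $h$ be the largest power of $2$ with $2h\le n$, so that $h>n/4$. Lemma \ref{lem:hinge} with $s=\min(1,t\sqrt h)$ gives $D\le t$ and
\[
PW_p\ge\tfrac14\min\big(1,h^{1/4}\sqrt t\,\big)\ge\tfrac{1}{4\sqrt2}\min\big(1,n^{1/4}\sqrt t\,\big).
\]

Otherwise $p<2$, $\gamma=1/p$, and $D$ is a Gromov-Wasserstein distance. Let $h=\lfloor n/2\rfloor$, so that $2h\ge2n/3$, and define $\varepsilon$ by $\varepsilon^{2/p}=\min(1,(2h)^{1/p}t/2)$. Lemma \ref{lem:fold} gives $D\le t$ and
\[
PW_p\ge\tfrac1{2\sqrt3}\min\big(1,\sqrt{n^{1/p}t}\,\big).\qedhere
\]
\end{proof}

\subsection{Modulus of continuity at a given measure}

Theorem \ref{thm:sharp} describes the worst pair of measures. When $p=q=2$, we can fix one of them. Let $\mu$ be a measure on $\R^n$ whose covariance matrix has eigenvalues $\lambda_1\ge\dots\ge\lambda_n\ge0$, and define
\begin{equation}
\K_\mu(t)=\max\Big\{\sum_{i}x_i\ :\ 0\le x_i\le\lambda_i,\ \ \sum_ix_i^2\le t^2\Big\}.
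\end{equation}
This function is continuous and non-decreasing, and $\K_\mu(t)\ge t$ for $t\le\lambda_1$.

\begin{theorem}\label{thm:local}
Let $\mu$ have a finite moment of order $4$. For every $\nu$ with a finite moment of order $4$, setting $G=GW_{2,2}(\mu,\nu)$, we have
\begin{equation}\label{eq:localup}
PW_2^2(\mu,\nu)\le2\,\K_\mu(G/2)+G/2 .
\end{equation}
Moreover, for $0<t\le2\lambda_1$,
\begin{equation}\label{eq:local}
\K_\mu(t/2)\ \le\ \sup\big\{PW_2^2(\mu,\nu)\ :\ GW_{2,2}(\mu,\nu)\le t\big\}\ \le\ 3\,\K_\mu(t/2),
\end{equation}
where $\nu$ runs over such measures on Euclidean spaces of all dimensions.
\end{theorem}

\begin{proof}
Fix a coupling $\pi$. In the proof of Proposition \ref{prop:weighted}, take $w=1$, and let $f$ span the coordinates of both $X$ and $Y$. Then $X^\circ=Y^\circ=0$, so \eqref{eq:pyth} and Lemma \ref{lem:procrustes} give $PW_2^2\le\|\Gamma\|_*$.

Let $x_1\ge x_2\ge\cdots$ be the positive eigenvalues of $\Gamma$. We have $\Gamma\preceq A^TA$, and $AA^T$ is the covariance matrix of $X$. Weyl's monotonicity principle therefore gives $x_i\le\lambda_i$. By \eqref{eq:bessel} and Lemma \ref{lem:center},
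\[
\sum_ix_i^2\le\|\kappa\|_2^2\le\tfrac14\|\Delta\|_2^2,\qquad\tr\Gamma=\E a=\tfrac12\E\Delta .
\]
Hence
\[
\|\Gamma\|_*=2\sum_ix_i-\tr\Gamma\le2\,\K_\mu\big(\tfrac12\|\Delta\|_2\big)+\tfrac12\|\Delta\|_2 .
\]
Taking the infimum over $\pi$ proves \eqref{eq:localup}. The upper bound in \eqref{eq:local} follows, because $t/2\le\K_\mu(t/2)$.

For the lower bound, we move part of the variance of $\mu$ into many new directions. Let $X\sim\mu$ be centered, and work in an eigenbasis of its covariance matrix $\Sigma$. Fix numbers $0\le x_i\le\lambda_i$ with $\sum_ix_i^2<t^2/4$, and put $\sigma=\sum_ix_i$. Let $C$ be the diagonal matrix with entries $\sqrt{1-x_i/\lambda_i}$, the entry being $1$ when $\lambda_i=0$. Let $U=(|X|^2-|CX|^2)^{1/2}$, so that $\E U^2=\sigma$. For $J>n$, let $\Theta$ be uniform on $\{\pm e_1,\dots,\pm e_J\}\subset\R^J$ and independent of $X$. We define $\nu$ as the law of
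\[
Y=(CX,\,U\Theta)\in\R^{n+J}.
\]
This vector is centered and $|Y|=|X|$. Thus $a=0$ and
\[
\Delta=-2\kappa=-2\big(\langle X,(I-C^2)X'\rangle-UU'\langle\Theta,\Theta'\rangle\big).
\]
The two terms in the bracket are orthogonal in $L^2$, and so
\[
\|\Delta\|_2^2=4\Big(\sum_ix_i^2+\frac{\sigma^2}{J}\Big).
\]
Therefore $GW_{2,2}(\mu,\nu)\le t$ for large $J$.

On the other hand, the covariance matrix of $Y$ is block diagonal, with blocks $C\Sigma C$ and $(\sigma/J)I_J$. Every isometric image of $\mu$ is carried by an affine subspace $b+L$ of dimension $n$, and
\[
\E\dist(Y,b+L)^2\ge\tr\big((I-P_L)\operatorname{Cov}(Y)\big)\ge\frac\sigma J\,(J-n).
\]
Hence $PW_2^2(\mu,\nu)\ge\sigma(1-n/J)$. We let $J\to\infty$ and then take the supremum over $(x_i)$.
\end{proof}

\subsection{Case of decaying spectra}

When the eigenvalues decay, Theorem \ref{thm:local} gives a H\"older estimate in which no dimension appears.

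\begin{coro}
Let $\alpha>1$, and let $\mu,\nu$ have finite moments of order $4$. Suppose that the covariance eigenvalues of $\mu$ satisfy $\lambda_i\le i^{-\alpha}$, and that $GW_{2,2}(\mu,\nu)\le1$. Then
\begin{equation}
PW_2(\mu,\nu)\le C_\alpha\,GW_{2,2}(\mu,\nu)^{\frac{\alpha-1}{2\alpha-1}},
\end{equation}
where $C_\alpha$ depends only on $\alpha$. The exponent cannot be increased, even if $\mu$ is required to be Gaussian.
\end{coro}

\begin{proof}
For every integer $k\ge1$, the Cauchy-Schwarz inequality on the first $k$ indices gives
\[
\K_\mu(t)\le\sqrt k\,t+\frac{k^{1-\alpha}}{\alpha-1}.
\]
For $0<t\le1$, the choice $k=\lceil t^{-2/(2\alpha-1)}\rceil$ bounds $\K_\mu(t)$ by a constant times $t^{(2\alpha-2)/(2\alpha-1)}$. The estimate then follows from \eqref{eq:localup}.

Conversely, let $\mu$ be a Gaussian measure on $\R^{2k}$ with $\lambda_i=i^{-\alpha}$, and let $t=2k^{1/2-\alpha}$. Taking $x_i=\lambda_i$ for $k<i\le2k$ and $x_i=0$ otherwise, we get $\K_\mu(t/2)\ge2^{-\alpha}k^{1-\alpha}$. This is a fixed multiple of $t^{(2\alpha-2)/(2\alpha-1)}$. We conclude by applying \eqref{eq:local} and letting $k\to\infty$.
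\end{proof}

\section{Conclusion}

We have determined, up to absolute constants, how well the Gromov-Wasserstein distance and Sturm's distance control the rigid alignment of Euclidean measures. For every finite $p$, the optimal exponent is $1/2$, as it is for sets. The two distances lead to the same dependence on the dimension when $p\ge2$, and to different ones when $p<2$. For $p=q=2$, the stability at a given measure is governed by its covariance spectrum alone. We do not know a similar measure-by-measure description for other values of $p$.

\section{Appendix: proofs of the lemmas}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:procrustes}}
\begin{proof}
Let $P=A^TA$ and $Q=B^TB$. Write the polar decompositions $A=UP^{1/2}$ and $B=VQ^{1/2}$, where $U$ and $V$ are partial isometries with $U^TA=P^{1/2}$ and $V^TB=Q^{1/2}$. The matrix $UV^T$ is a contraction, so
\[
\max_{O\in\mathbb O_N}\tr(A^TOB)=\|BA^T\|_*\ge\tr(V^TBA^TU)=\tr(Q^{1/2}P^{1/2}).
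\]
Therefore $\min_O\|A-OB\|_\Fro^2\le\|P^{1/2}-Q^{1/2}\|_\Fro^2$, and Lemma \ref{lem:ps} applies.
\end{proof}

\subsection{Proof of Lemma \ref{lem:minimax}}
\begin{proof}
Let $\mathcal C$ be the set of $N\times N$ matrices of operator norm at most $1$. For $K\in\mathcal C$, define
\[
c_K=|X|^2+|Y|^2-2\langle X,KY\rangle=|X-KY|^2+\big(|Y|^2-|KY|^2\big)\ \ge0 .
\]
This random variable belongs to $L^s$, it is affine in $K$, and it equals $|X-KY|^2$ when $K$ is orthogonal. Let $\mathcal W=\{w\ge0:\|w\|_{s^*}\le1\}$.

The map $(K,w)\mapsto\E[wc_K]$ is continuous and affine in each variable. Both $\mathcal C$ and $\mathcal W$ are convex, and $\mathcal C$ is compact. Under these assumptions, Sion's theorem \cite{sion} allows us to exchange the minimum and the supremum:
\[
\min_{K\in\mathcal C}\|c_K\|_s=\min_{K\in\mathcal C}\sup_{w\in\mathcal W}\E[wc_K]=\sup_{w\in\mathcal W}\min_{K\in\mathcal C}\E[wc_K]\le\beta .
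\]
Let $K$ be a minimizer, and write $K=OH$ with $O\in\mathbb O_N$ and $0\preceq H\preceq I$. Since $(I-H)^2\preceq I-H^2$, we have $|KY-OY|^2\le|Y|^2-|KY|^2$. Thus
\[
|X-OY|^2\le2|X-KY|^2+2|KY-OY|^2\le2c_K,
\]
and $\|X-OY\|_p^2\le2\|c_K\|_s\le2\beta$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:lewis}}
\begin{proof}
Let $\varphi=(\varphi_1,\dots,\varphi_d)^T$ be any basis of $F$. For an invertible matrix $T\in\R^{d\times d}$, let
\[
\Psi(T)=\frac1p\,\E\big(|T\varphi|^2+g^2\big)^{p/2}-\log|\det T| .
\]
The map $T\mapsto\|T\varphi\|_p$ is a norm on $\R^{d\times d}$. Hence $\Psi(T)\to+\infty$ when $T\to\infty$, and also when $\det T\to0$. So $\Psi$ has a minimizer $T$, and we set $f=T\varphi$.

For a matrix $H$, we differentiate $u\mapsto\Psi((I+uH)T)$ at $u=0$. This can be done under the expectation, because $g>0$ and the derivative of the integrand is bounded by a constant times $\rho^p$ for small $u$. We obtain $\E[\rho^{p-2}\langle f,Hf\rangle]=\tr H$ for all $H$, that is, $\E[wff^T]=I_d$. Since $\rho\ge g$ and $p<2$,
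\[
\E\rho^p=\E[w|f|^2]+\E[wg^2]\le d+\E g^p .
\]

To prove \eqref{eq:dual}, note that $|\langle f,Rf'\rangle|\le\rho\rho'$. If $p=1$, then $ww'=(\rho\rho')^{-1}$, and the claim follows. If $1<p<2$, then $p^*>2$ and $(p-2)p^*+p^*-2=p-2$. Therefore
\[
\E\big|ww'\langle f,Rf'\rangle\big|^{p^*}\le\E\big[(\rho\rho')^{(p-2)p^*+p^*-2}\langle f,Rf'\rangle^2\big]=\E\big[ww'\langle f,Rf'\rangle^2\big]=\|R\|_\Fro^2=d .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:hinge}}
\begin{proof}
Let $V$ be the Sylvester-Hadamard matrix of order $h$ divided by $\sqrt h$. It is orthogonal, and its columns $v_j$ satisfy $|\langle e_i,v_j\rangle|=h^{-1/2}$. Put $c=1-s$. In $\R^h\times\R^h\subset\R^n$, let $\mu$ be the uniform measure on the $4h$ points
\[
\pm(e_i,0)\qquad\text{and}\qquad\pm\tfrac12\big(c\,v_j,\sqrt{1-c^2}\,v_j\big),\qquad1\le i,j\le h .
\]
Let $\nu$ be the uniform measure on the points $\pm(e_i,0)$ and $\pm\frac12(v_j,0)$. We label the two supports $(x_l)$ and $(y_l)$ in the same order, and we couple $x_l$ with $y_l$.

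\emph{Upper bounds.} Distances between points of the same norm are preserved. Between a point of norm $1$ and a point of norm $1/2$, the squared distance changes by exactly $\theta:=s/\sqrt h$. Such a distance is at least $1/2$ in both configurations, so the distance itself changes by at most $\theta$. This bounds $GW_{p,1}$ and $GW_{p,2}$ by $\theta$. It also shows that
\[
\mathsf d(x,y)=\frac\theta2+\min_l\big(|x-x_l|+|y_l-y|\big)
\]
extends the two Euclidean metrics to a metric on the disjoint union. As $\mathsf d(x_l,y_l)=\theta/2$, we get $S_p\le\theta/2$.

\emph{Lower bound.} Let $W\in\R^{n\times2h}$ be the matrix whose columns are the unit vectors $(e_i,0)$ and $(cv_j,\sqrt{1-c^2}\,v_j)$. Then
\[
W^TW=\begin{pmatrix}I_h&cV\\cV^T&I_h\end{pmatrix}\succeq(1-c)\,I_{2h}=s\,I_{2h}.
\]
Let $L$ be a subspace of dimension at most $h$, and let $Q=I-P_L$. The kernel of $P_LW$ has dimension at least $h$, and on this kernel $|QWz|=|Wz|\ge\sqrt s\,|z|$. So $QW$ has at least $h$ singular values which are not smaller than $\sqrt s$. The nuclear norm of a matrix is at most the sum of the norms of its columns, whence
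\[
\int|Qx|\,d\mu(x)\ge\frac1{4h}\sum_{i=1}^{2h}|QWe_i|\ge\frac{\|QW\|_*}{4h}\ge\frac{\sqrt s}{4}.
\]
Thus $\omega_{h,p}(\mu)\ge\omega_{h,1}(\mu)\ge\sqrt s/4$. The measure $\mu$ is symmetric and $\nu$ is carried by $\R^h\times\{0\}$, so Lemma \ref{lem:width} applies.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fold}}
\begin{proof}
Let $\mu$ give mass $1-\varepsilon$ to the origin and mass $\varepsilon/(4h)$ to each of the points $\pm e_1,\dots,\pm e_{2h}$. Let $\nu$ be the image of $\mu$ under the linear map which sends $e_i$ and $e_{i+h}$ to $e_i$ for $i\le h$. We use the coupling induced by this map.

A distance is modified only when one point is $\pm e_i$ and the other is $\pm e_{i+h}$ for some $i\le h$. This event has probability $\varepsilon^2/(2h)$. The distance then goes from $\sqrt2$ to $0$ or $2$, so both the distance and its square change by at most $2$. This gives the upper bound.

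Let $L$ be a subspace of dimension at most $h$, and let $Q=I-P_L$. Since $|Qe_i|\le1$ and $p\le2$,
\[
\int|Qx|^p\,d\mu(x)\ge\frac{\varepsilon}{2h}\sum_{i=1}^{2h}|Qe_i|^2\ge\frac{\varepsilon}{2h}\,(2h-\tr P_L)\ge\frac\varepsilon2 .
\]
By Lemma \ref{lem:width}, $PW_p(\mu,\nu)\ge(\varepsilon/2)^{1/p}\ge\varepsilon^{1/p}/2$.
\end{proof}

\end{document}
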